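\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Counting edges in sphere bundles]{Counting edges in triangulations of sphere bundles over $S^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of the theorem of Chestnut, Sapir and Swartz which determines the possible numbers of vertices and edges in a triangulation of an $S^k$-bundle over $S^1$, $k \ge 2$. At its heart is a uniqueness statement: for $n \ge 4$, K\"uhnel's triangulation is the only $(n-1)$-dimensional homology manifold with infinite fundamental group and at most $2n+1$ vertices. We deduce this from Euler's formula, applied to planar links in the universal cover.
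\end{abstract}

\maketitle

Let $f_i$ denote the number of $i$-dimensional faces of a triangulation. Sphere bundles over the circle are among the few manifolds for which all possible pairs $(f_0,f_1)$ are known. Walkup settled the two $S^2$-bundles \cite{Wal}. K\"uhnel triangulated one of the two $S^k$-bundles with $2k+5$ vertices \cite{Ku}, and Brehm and K\"uhnel showed that no PL-triangulation has fewer \cite{BK}. Swartz found all pairs for the orientable bundle with $k$ odd \cite{Sw}. Chestnut, Sapir and Swartz completed the classification \cite{CSS}, and their result is Theorem \ref{pairs} below. Its hardest part, obtained independently by Bagchi and Datta \cite{BD}, is that K\"uhnel's triangulation is the only one with $2k+5$ vertices.

The earlier proofs of uniqueness all rest on a structure theorem for manifolds with few edges. The proof in \cite{CSS} starts from a theorem of Swartz \cite{Sw}, proved with face rings, and leaves $k=2$ to Walkup. Bagchi and Datta combine Alexander duality and handle deletion with the equality case of the lower bound theorem \cite{Kal}. Both papers then classify the stacked spheres that can occur. Singh gave a short argument for $k \ge 3$ \cite{Si}, which takes as input the Novik--Swartz inequality \cite{NS} together with its equality case.

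Our proof uses none of these results, and it treats all $k \ge 2$ at once. We enlarge a finite set of vertices in the universal cover until its number of edges, minus $k+2$ times its number of vertices, is as large as possible. From then on the set can be grown one vertex at a time, and this reveals K\"uhnel's triangulation. The two lemmas which do this, in Section \ref{unique}, are the new part of the paper. They also remove the hypothesis on the second Betti number from the uniqueness theorem of \cite{CSS}. They do not cover finite fundamental groups, which play no role for sphere bundles and are treated in \cite{BD,MN}.

Several ingredients are borrowed. Lemma \ref{count} is a local form of Gromov's counting argument \cite[pp.~211--212]{Gr} for Barnette's lower bound theorem \cite{Ba}, worked out in \cite{BD2}. The use of finite covers in Corollary \ref{edge bound} is due to Swartz \cite[Section 4]{Sw}. Intersecting extremal vertex sets is a standard device in combinatorial rigidity. The gluings of Section \ref{construct} come from \cite{Ku,CSS,BD}, and the bistellar moves of Section \ref{edges} are a variant of those in \cite{Sw,CSS}.

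\section{Preliminaries}

We fix $n \ge 4$ and write $[i,j]$ for $\{i,i+1,\dots,j\}$. Faces are identified with their vertex sets. A {\it homology manifold} is a connected, pure, locally finite simplicial complex of dimension $n-1$ in which the link $\lk \rho$ of every nonempty face $\rho$ has the rational homology of $S^{n-1-|\rho|}$. Every triangulation of a closed connected $(n-1)$-manifold is an example. Faces with $n$ vertices are {\it facets}, and faces with $n-1$ vertices are {\it ridges}. We need three standard properties.

\begin{itemize}
\item[(H1)] Every ridge lies in exactly two facets.
\item[(H2)] Any two facets are joined by a sequence of facets in which consecutive terms share a ridge.
\item[(H3)] The link of a face with $n-3$ vertices is a $2$-sphere.
\end{itemize}

A connected covering space of a homology manifold is again a homology manifold, and the projection is an isomorphism on the closed star of each vertex. By Euler's formula, a $2$-sphere with $v$ vertices has $3v-6$ edges, and any $w \ge 3$ of its vertices span at most $3w-6$ edges.

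Let $B$ be a finite set of vertices of a homology manifold, and let $e(B)$ be the number of edges with both ends in $B$. Put
$$\delta(B) = e(B) - n|B|.$$
A ridge is an {\it exit} of $B$ if exactly one of the two facets containing it lies in $B$. By (H2), $B$ has an exit whenever it contains a facet but not every vertex.

\begin{lem} \label{count}
Let $R$ be an exit of $B$ and let $\tau \subset R$ have $n-3$ elements. Let $B_\tau$ be the union of $B$ and the vertex set of $\lk \tau$. Then $B_\tau \neq B$ and $\delta(B_\tau) \ge \delta(B)$. If $\delta(B_\tau) = \delta(B)$, then $\tau \cup \{u,v\}$ is a face for every edge $uv$ which lies in $B_\tau$ but not in $B$.
\end{lem}

\begin{proof}
Let $A = B_\tau \setminus B$. The two facets containing $R$ show that $A$ is nonempty and that at least three vertices of the $2$-sphere $\lk \tau$ lie in $B$. By Euler's formula, at least $3|A|$ edges of $\lk \tau$ meet $A$. Another $(n-3)|A|$ edges join $A$ to $\tau$. So at least $n|A|$ edges lie in $B_\tau$ but not in $B$, and each edge we counted forms a face with $\tau$. If $\delta(B_\tau) = \delta(B)$, there are no others.
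\end{proof}

\begin{cor} \label{edge bound}
A finite homology manifold $\Delta$ with nonzero first rational Betti number satisfies $f_1 \ge n f_0$.
\end{cor}

\begin{proof}
The group $\pi_1(\Delta)$ maps onto $\mathbb{Z}$, so $\Delta$ has a connected $t$-sheeted cover for every $t \ge 1$. Start with a facet $\sigma$ of this cover and apply Lemma \ref{count} until all vertices are included. This gives $t(f_1 - n f_0) \ge \delta(\sigma) = -\binom{n+1}{2}$. Now let $t \to \infty$.
\end{proof}

\section{Constructing the bundles} \label{construct}

Let $m \ge 2n+1$. The $n$-simplices $[i,i+n]$, $1 \le i \le m$, form a ball. Its boundary $\Sigma_m$ is a stacked sphere on $[1,m+n]$. The facets of $\Sigma_m$ are the two {\it end facets} $[1,n]$ and $[m+1,m+n]$, together with the sets
\begin{equation} \label{facets}
[i,i+n] \setminus \{j\}, \qquad 1 \le i \le m, \quad i<j<i+n.
\end{equation}
Call $|j-i|$ the {\it length} of the pair $(i,j)$. The edges of $\Sigma_m$ are the pairs of length at most $n$, and there are $nm + \binom{n}{2}$ of them.

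We use the standard operation of handle addition \cite{Wal,BD}. Let $\Sigma$ be a combinatorial $(n-1)$-sphere on $[1,m+n]$ which contains both end facets. Let $\pi$ be a permutation of $[1,n]$ such that
\begin{equation} \label{far}
\text{$m+i$ and $\pi(i)$ are at distance at least $3$ in the graph of $\Sigma$} \quad (1 \le i \le n).
\end{equation}
Remove the end facets and identify each $m+i$ with $\pi(i)$. The result $\Sigma^\pi$ is a combinatorial triangulation of an $S^{n-2}$-bundle over $S^1$, with $m$ vertices and $f_1(\Sigma) - \binom{n}{2}$ edges. There are just two such bundles, one orientable and one not \cite{Ste}.

To see which one occurs, orient every simplex by the increasing order of its vertices. The boundary of $\sum_{i=1}^m (-1)^{(n-1)(i-1)} [i,i+n]$ is a fundamental cycle of $\Sigma_m$. In it the end facets have coefficients $(-1)^n$ and $(-1)^{(n-1)(m-1)}$. The quotient is orientable exactly when these two terms cancel under the identification. Thus, for $\Sigma_m$ and for any $\Sigma$ with a fundamental cycle having these two coefficients,
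\begin{equation} \label{orient}
\Sigma^\pi \text{ is orientable if and only if } \sgn \pi = (-1)^{(n-1)m}.
\end{equation}

\begin{defn}
K\"uhnel's triangulation $M^n$ is $\Sigma_{2n+1}^{\pi}$, where $\pi$ is the identity.
\end{defn}

Here (\ref{far}) holds because no edge is longer than $n$. The facets of $M^n$ are the sets (\ref{facets}) read modulo $2n+1$. By (\ref{orient}), $M^n$ is orientable if and only if $n$ is odd.

\section{Uniqueness of K\"uhnel's triangulation} \label{unique}

In the next two lemmas, $X$ is an infinite homology manifold in which every vertex has at most $2n$ neighbors. A {\it clique} is a set of pairwise adjacent vertices.

The degree bound gives $\delta(B) \le 0$ for every finite $B$. Fix a facet $\sigma$. Among the finite sets containing $\sigma$, the integer $\delta$ therefore attains a maximum, and we call the sets attaining it {\it tight}. Every edge is counted at least as often on the left as on the right of
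$$e(B \cup B') + e(B \cap B') \ge e(B) + e(B').$$
Hence the same inequality holds for $\delta$, and the intersection of two tight sets is tight.

\begin{lem} \label{one vertex}
If $B$ is tight, there is a vertex $a \notin B$ whose neighbors in $B$ form a clique of size $n$. In particular, $B \cup \{a\}$ is tight.
\end{lem}

\begin{proof}
Choose an exit $R$ of $B$, and let $\tau$ range over the $(n-3)$-subsets of $R$. By Lemma \ref{count} every $B_\tau$ is tight, and so their intersection is tight. Write the intersection as $B \cup A$, with $A$ disjoint from $B$. The set $A$ is nonempty, since it contains the vertex outside $B$ which forms a facet with $R$.

Call an edge {\it new} if it lies in $B \cup A$ but not in $B$. Since $\delta(B \cup A) = \delta(B)$, there are exactly $n|A|$ new edges. By the equality case of Lemma \ref{count}, each new edge forms a face with each $\tau$.

Suppose that all new edges lie in $R \cup A$. Fix one $\tau$ and write $R = \tau \cup \{x,y\}$. At most $(n-3)|A|$ new edges meet $\tau$. The others, together with $xy$, are at least $3|A|+1$ edges of $\lk \tau$ on the $|A|+2$ vertices of $A \cup \{x,y\}$. Euler's formula allows only $3|A|$, a contradiction.

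So there is a new edge $az$ with $a \in A$ and $z \in B \setminus R$. It forms a face with every $\tau$, and the sets $\tau$ cover $R$ because $n \ge 4$. Hence $a$ and $z$ are both adjacent to all of $R$, and $R \cup \{z\}$ is a clique of $n$ neighbors of $a$. A further neighbor of $a$ in $B$ would give $\delta(B \cup \{a\}) > \delta(B)$, which is impossible.
\end{proof}

\begin{lem} \label{strip}
There are distinct vertices $b_0, \dots, b_{5n}$ of $X$ such that $b_i$ and $b_j$ are adjacent whenever $0 < |i-j| \le n$.
\end{lem}

\begin{proof}
Start with a tight set $B$ and apply Lemma \ref{one vertex} repeatedly. We obtain an infinite sequence $a_1, a_2, \dots$ of distinct vertices outside $B$ such that the neighbors of $a_i$ in $B \cup \{a_1, \dots, a_{i-1}\}$ form a clique $K(a_i)$ of size $n$. This leaves $a_i$ at most $n$ other neighbors, so
\begin{equation} \label{at most n}
\text{each $a_i$ belongs to $K(a_j)$ for at most $n$ values of $j$.}
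\end{equation}

Since $X$ is locally finite, some term $b_0$ of the sequence is at distance more than $6n$ from $B$. For $0 \le j < 6n$ define $b_{j+1}$ recursively as follows. The vertex $b_j$ is at distance at least $2$ from $B$, so $K(b_j)$ consists of terms of the sequence. Let $b_{j+1}$ be the latest of them. The $b_j$ are distinct, as each precedes the one before. Because $K(b_j)$ is a clique,
$$K(b_j) \setminus \{b_{j+1}\} \subseteq K(b_{j+1}).$$
Now let $j \le 5n$. A member of $K(b_j)$ other than $b_{j+1}, \dots, b_{j+n}$ would lie in all $n+1$ of the sets $K(b_j), \dots, K(b_{j+n})$, contrary to (\ref{at most n}). Therefore $K(b_j) = \{b_{j+1}, \dots, b_{j+n}\}$.
\end{proof}

\begin{thm} \label{uniqueness}
Let $\Delta$ be a homology manifold of dimension $n-1 \ge 3$ with at most $2n+1$ vertices. If $\pi_1(\Delta)$ is infinite, and in particular if the first rational Betti number of $\Delta$ is nonzero, then $\Delta$ is isomorphic to $M^n$.
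\end{thm}

\begin{proof}
Let $p: X \to \Delta$ be the universal cover. Then $X$ is infinite and its vertices have at most $2n$ neighbors, so Lemma \ref{strip} applies. By the degree bound, for $n \le i \le 4n$ the closed star of $b_i$ has vertex set exactly $\{b_{i-n}, \dots, b_{i+n}\}$. Since $p$ is injective on closed stars, $\Delta$ has exactly $2n+1$ vertices, and any $2n+1$ consecutive $b_i$ project onto all of them. We may therefore label the vertices of $\Delta$ so that $p(b_i) = i \bmod (2n+1)$.

Let $n \le i \le 3n$. The common neighbors of $b_i$ and $b_{i+n}$ are $b_{i+1}, \dots, b_{i+n-1}$. So every facet containing the edge $b_i b_{i+n}$ is one of the sets
$$\sigma_j = \{b_i, \dots, b_{i+n}\} \setminus \{b_j\}, \qquad i<j<i+n.$$
At least one $\sigma_j$ is a facet. For any other index $l$, the second facet containing the ridge $\sigma_j \setminus \{b_l\}$ can only be $\sigma_l$. Thus all of these sets are facets.

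As $i$ runs through all residues modulo $2n+1$, projecting shows that $M^n \subseteq \Delta$. Both complexes satisfy (H1), so a facet of $\Delta$ which shares a ridge with a facet of $M^n$ belongs to $M^n$. By (H2), $\Delta = M^n$.
\end{proof}

\section{The pairs $(f_0,f_1)$} \label{edges}

It remains to supply the edges. Suppose that $R \cup \{u\}$ and $R \cup \{v\}$ are two facets of a combinatorial $(n-1)$-sphere and that $uv$ is not an edge. The {\it bistellar move} at $R$ replaces these two facets by the facets $\{u,v\} \cup (R \setminus \{r\})$, $r \in R$. The result is again a combinatorial sphere. The move adds the edge $uv$, and it removes no vertex or edge because $|R| \ge 3$. It changes a fundamental cycle by the boundary of the simplex $R \cup \{u,v\}$, so the surviving facets keep their coefficients.

\begin{thm}[Chestnut, Sapir and Swartz] \label{pairs}
Let $E$ be an $S^k$-bundle over $S^1$, $k \ge 2$. Put $\mu = 2k+5$ if $E$ is orientable and $k$ is odd, or if $E$ is nonorientable and $k$ is even. Put $\mu = 2k+6$ in the other two cases. Then $E$ has a triangulation with $f_0$ vertices and $f_1$ edges if and only if
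$$f_0 \ge \mu \qquad \text{and} \qquad (k+2) f_0 \le f_1 \le \binom{f_0}{2}.$$
\end{thm}

\begin{proof}
Let $n = k+2$. We have $\pi_1(E) \cong \mathbb{Z}$, and $M^n$ is orientable exactly when $k$ is odd. So the conditions are necessary by Theorem \ref{uniqueness} and Corollary \ref{edge bound}, the upper bound on $f_1$ being trivial.

Conversely, let $m = f_0 \ge \mu$. Let $\pi$ be the identity or the transposition $(1\,2)$, whichever gives the orientability of $E$ in (\ref{orient}). By the definition of $\mu$, the transposition occurs only when $m \ge 2n+2$. Let
$$P = \{(i,j) : 1 \le i < j \le m, \ \ n < j-i \le m-n-1\}.$$
If $\pi = (1\,2)$, modify $P$ by removing $(2,m-n+1)$ and inserting $(m-n+1,m+2)$. The removed pair has the greatest length, $m-n-1$, and the inserted pair has length $n+1$. Hence in both cases, if $(i,j) \in P$, then each of $(i+1,j)$ and $(i,j-1)$ either has length $n$ or lies in $P$. Moreover,
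$$|P| = \sum_{\ell=n+1}^{m-n-1} (m-\ell) = \binom{m}{2} - nm.$$

We claim that the pairs in $P$ can be added to $\Sigma_m$ as edges, shortest first, by one bistellar move each. For $j-i \ge n$ set
$$F(i,j) = \{i\} \cup [j-n+2,j], \qquad G(i,j) = \{i,i+1\} \cup [j-n+3,j].$$
These sets are all distinct, and none is an end facet. When $j-i=n$ they are facets of $\Sigma_m$ by (\ref{facets}). To add $(i,j)$, use the facets $F(i+1,j)$ and $G(i,j-1)$, which share the ridge $\{i+1\} \cup [j-n+2,j-1]$. This move creates the edge $ij$, and $F(i,j)$ and $G(i,j)$ are among its new facets. Inductively, the two facets it needs were either present at the start or created by earlier moves. No other move uses them, so they are still there. This proves the claim.

Stop after $f_1 - nm$ moves, which is possible since $0 \le f_1 - nm \le |P|$. The resulting sphere $\Sigma$ has $f_1 + \binom{n}{2}$ edges, and its end facets have the same coefficients as in $\Sigma_m$. So $\Sigma^\pi$ is the required triangulation, provided that (\ref{far}) holds.

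Every edge of $\Sigma$ has length at most $m-n-1$. Apart from the inserted pair, the edges at $m+i$ have length at most $n$. Thus a path of at most two edges starting at $m+i$ ends at a vertex numbered at least $i+1$, unless $\pi = (1\,2)$ and $i=2$, when it ends at a vertex numbered at least $2$. It can therefore reach $\pi(i)$ only if $\pi = (1\,2)$ and $i=1$, and then the path must be $m+1,\ m-n+1,\ 2$. But $(2,m-n+1)$ was removed from $P$, so it is not an edge.
\end{proof}

The face numbers of a triangulated closed $4$-manifold are determined by its Euler characteristic together with $g_1 = f_0-6$ and $g_2 = f_1 - 5f_0 + 15$. The case $k=3$ therefore recovers the description in \cite{CSS} of all face numbers of the nonorientable $S^3$-bundle over $S^1$.

\begin{cor}
A pair of integers $(g_1,g_2)$ comes from a triangulation of the nonorientable $S^3$-bundle over $S^1$ if and only if $g_1 \ge 6$ and $15 \le g_2 \le \binom{g_1+1}{2}$.
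\end{cor}

\end{document}
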